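\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Correlation Functions of Angular Integrals\\ over the Orthogonal and the Unitary Groups:\\ a Wick Theorem at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the large $N$ moments of the matrix elements of $\Om$ under the weight $\exp\frac{\beta N}{2}\Tr A_1\Om A_2\Om^\dagger$, where $\Om$ is orthogonal and the $A_p$ are real symmetric, or $\Om$ is unitary and the $A_p$ are Hermitian. The spectra are arbitrary bounded sequences and the coupling has any strength. Near almost every point of the spectra, the elements are of size $N^{-1/2}$ with Gaussian tails and obey Wick's theorem. The same holds for every polynomial action in any number of matrices, with a covariance that may then be random. The proof has two steps. A loop equation shows that the integral over a narrow spectral window is always weakly coupled, and this integral is then evaluated. For the Itzykson--Zuber weight we compute the covariance. An exact linear system then gives the leading term of the cyclic moments on which Wick's theorem is silent.
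\end{abstract}

\section{Introduction}

The angular part of a model of two coupled matrices is the integral
\begin{equation}\label{IZ}
Z=\int_G d\Om\ \exp\Big(\frac{\beta N}{2}\Tr A_1\Om A_2\Om^\dagger\Big),
\end{equation}
where $G=\mathrm O(N)$ if $\beta=1$ and $G=\mathrm U(N)$ if $\beta=2$. The matrices $A_1=\mathrm{diag}(a_i)$ and $A_2=\mathrm{diag}(b_j)$ are real, and the coupling constant is absorbed in them. All correlation functions of (\ref{IZ}) are built from the moments
\begin{equation}\label{mom}
\E\big[\Om_{i_1j_1}\cdots\Om_{i_Rj_R}\,\bar\Om_{k_1l_1}\cdots\bar\Om_{k_Rl_R}\big].
\end{equation}

For the unitary group $Z$ is a determinant \cite{HC,IZ}. The moments were studied in \cite{KMSW,Mor,Sha}, and computed by Eynard and Prats Ferrer \cite{EPF} by means of triangular matrices. Prats Ferrer, Eynard, Di Francesco and Zuber \cite{PEDZ} extended this computation to the orthogonal and symplectic groups when both matrices lie in the Lie algebra. Their conjecture for general compact groups was proved in \cite{BPF}. The paper \cite{PEDZ} closes by asking about other orbits, and singles out the orthogonal group acting on symmetric matrices. This is the case $\beta=1$ of (\ref{IZ}), for which no such formula is known; see \cite{BerE}. Even for $\beta=2$, the exact formulae are alternating sums over $N!$ permutations, from which the large $N$ behaviour is hard to read.

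Much is known at large $N$ about macroscopic quantities. The limit of the free energy was found by Matytsin \cite{Mat} and established in \cite{GZ,Gu}; see \cite{Zu} for the comparison of the two groups and \cite{MM} for its numerical evaluation. Normalized traces converge at small coupling for general actions \cite{CGM}, and at every coupling for (\ref{IZ}) with $\beta=2$ \cite{BGH}. Other work on several matrices treats perturbative \cite{FG}, convex \cite{JNP} or particular low temperature \cite{GMS} regimes. These results do not describe individual matrix elements. The elements are classically Gaussian under the Haar measure, where all moments are known \cite{Wei,CS}. Gaussian eigenvectors are also known for Wigner matrices and their deformations \cite{BY,Ben}, by methods that rely on a Gaussian component of the matrix. When both spectra are fixed there is no such component.

The purpose of this article is to find the asymptotics of (\ref{mom}) for both groups at any coupling. The method applies to every polynomial action. Let $A_1,\dots,A_d$ be real diagonal matrices and let $V$ be a fixed non-commutative polynomial, with real coefficients if $\beta=1$. Consider the probability measure on $G^d$
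\begin{equation}\label{gibbs}
\P\propto e^{\beta NS/2}\,dU_1\cdots dU_d,\qquad S=\Re\Tr V(X_1,\dots,X_d),\qquad X_p=U_pA_pU_p^\dagger .
\end{equation}
Let $u_i$ and $v_j$ be the columns of $U_1$ and $U_2$, and put $\Om=U_1^\dagger U_2$, so that $\Om_{ij}=\la u_i,v_j\ra$. The choice $V=X_1X_2$ gives (\ref{IZ}). Our standing assumption is
\begin{equation}\label{hyp}
\sup_{N,p}\|A_p\|<\infty,\qquad \mu_N=\frac1N\sum_i\delta_{a_i}\to\mu,\qquad \nu_N=\frac1N\sum_j\delta_{b_j}\to\nu\quad\text{weakly}.
\end{equation}
Nothing is assumed about the spacing of the eigenvalues. Call $x$ \emph{regular} for $\mu$ if
\begin{equation}\label{reg}
\liminf_{\delta\to0}\ \delta^{-1}\mu\big((x-\delta,x+\delta)\big)>0 .
\end{equation}
Atoms are regular, as are the points of a closed interval on which $\mu$ has a density bounded below. By the Vitali covering theorem for Radon measures, $\mu$-almost every point is regular. A pair $(x,y)$ is regular if $x$ is regular for $\mu$ and $y$ is regular for $\nu$. Finally define the overlap measure
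\[
\lambda_N=\frac1N\sum_{i,j}|\Om_{ij}|^2\,\delta_{(a_i,b_j)} .
\]
By compactness it always converges in law along a subsequence.

\begin{theorem}\label{main}
Let $\beta\in\{1,2\}$, let $V$ be any polynomial, and assume (\ref{hyp}).
\begin{enumerate}
\item[(i)] Every regular point of $\mu$ has a neighbourhood $J$ such that, for large $N$, all $i$ with $a_i\in J$, all $j$ and all $t>0$,
\[
\P\big(\sqrt N|\Om_{ij}|\ge t\big)\le Ce^{-ct^2}.
\]
For any fixed polynomial $q$, such a bound also holds for $\la u_i,q(X_1,\dots,X_d)u_k\ra$, $k\ne i$.
\end{enumerate}
Suppose in addition that $\lambda_N$ converges in law to a random measure $\lambda$.
\begin{enumerate}
\item[(ii)] Almost surely $\lambda=w(x,y)\,\mu(dx)\,\nu(dy)$, where $w$ is continuous and strictly positive on the set of regular pairs.
\item[(iii)] Take finitely many distinct rows $i_r$ and distinct columns $j_s$, depending on $N$, such that $a_{i_r}\to x_r$ and $b_{j_s}\to y_s$ with all $x_r,y_s$ regular. Then, in law and in all joint moments,
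\[
\big(\sqrt N\,\Om_{i_rj_s}\big)_{r,s}\ \longrightarrow\ \big(\sqrt{w(x_r,y_s)}\ g_{rs}\big)_{r,s}.
\]
The $g_{rs}$ are independent standard Gaussians, real for $\beta=1$ and complex for $\beta=2$, and are independent of $w$.
\end{enumerate}
\end{theorem}

For the weight (\ref{IZ}) we go further, provided one of $\mu,\nu$ has no atoms. Then no subsequence is needed, and $w$ is deterministic and the same for both groups (Theorem \ref{det}). When $\mu$ has a bounded positive density on an interval, $w$ is given by the closed formula (\ref{closed}). Theorem \ref{cycles} gives the leading term of every moment in which each index occurs twice, at distinct regular points. The first case beyond Wick's theorem is
\begin{equation}\label{four}
N^3\,\E\big[\Om_{i_1j_1}\bar\Om_{i_1j_2}\Om_{i_2j_2}\bar\Om_{i_2j_1}\big]\ \longrightarrow\
-\,\frac{w(x_1,y_1)w(x_2,y_2)-w(x_1,y_2)w(x_2,y_1)}{(x_1-x_2)(y_1-y_2)} .
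\end{equation}

The idea of the proof is to rotate only the $n$ eigenvectors of $X_1$ whose eigenvalues lie within $\delta$ of $x$. This is again an angular integral. Its effective coupling is $N\delta/n$ times the distance from the scalars of a block of the force $\partial S/\partial X_1$. The first factor is bounded at a regular point, but it is not small. We show that the second factor tends to zero in operator norm, because $\int d\mu(x')/|x'-x|$ diverges. A narrow window is therefore weakly coupled, however strong the original coupling.

The paper is organized as follows. Section \ref{known} recalls the results that we use, and section \ref{loops} sets up the loop equations. Section \ref{windows} treats the integral over a window. Theorem \ref{main} is proved in section \ref{wick}. The covariance of (\ref{IZ}) is computed in section \ref{cov}, and the final expressions for the moments are in section \ref{final}. Section \ref{remarks} contains concluding remarks.

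\section{Overview of known results}\label{known}

\subsection{The free energy and its derivative}

This subsection concerns the weight (\ref{IZ}) and is not needed for Theorem \ref{main}. Write $A=A_1$, $B=\Om A_2\Om^\dagger$ and $\tr=N^{-1}\Tr$. Under (\ref{hyp}) the following two facts hold.
\begin{enumerate}
\item[(A)] The quantity $\frac2{\beta N^2}\log Z$ has a limit, which depends only on $\mu,\nu$ and is the same for $\beta=1,2$ \cite{GZ}.
\item[(B)] For $\beta=2$ and $f$ continuous, $\E\tr f(A)B$ has a limit, which depends only on $f,\mu,\nu$ \cite[section 1.1]{BGH}. It is stated there for $f(x)=(z-x)^{-1}$, and these functions span a dense subspace.
\end{enumerate}

\begin{lemma}\label{mlem}
There is $m\in L^\infty(\mu)$, depending only on $\mu,\nu$, such that for $\beta=1,2$ and every bounded $\mu$-a.e.\ continuous $f$, we have $\tr f(A)B\to\int fm\,d\mu$ in probability.
\end{lemma}

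\begin{proof}
Since $|\tr f(A)B|\le\|A_2\|\tr|f|(A)$, the limit in (B) has the form $\int fm\,d\mu$, and it suffices to treat continuous $f$. Let $\phi_N(s)$ be $\frac2{\beta N^2}\log Z$ with $A$ replaced by $A+sf(A)$. It is convex, and by (A) it converges to a function $\phi$ independent of $\beta$. For $\beta=2$ and any $s_N\to0$, (B) gives $\phi_N'(s_N)\to\int fm\,d\mu$, because $\|f(A)-f(A+s_Nf(A))\|\to0$. A corner of $\phi$ at $0$ would produce two such sequences with different limits. Hence $\phi'(0)=\int fm\,d\mu$. For either $\beta$,
\[
\E\exp\Big(\frac{\beta N^2}2\,s\tr f(A)B\Big)=\exp\Big(\frac{\beta N^2}2\big(\phi_N(s)-\phi_N(0)\big)\Big),
\]
and Chernoff's bound concludes the proof.
\end{proof}

Thus $m$ is the gradient of the limiting free energy with respect to the first spectrum.

\subsection{The Bakry--\'Emery theorem}\label{BEsec}

With the Hilbert--Schmidt metric, $\mathrm{SO}(n)$ and $\mathrm{SU}(n)$ have Ricci curvature at least $(n-2)/4$. The Bakry--\'Emery criterion and Herbst's argument \cite[section 4.4]{AGZ} give the following statement. Let $n\ge20$, and let $e^\Phi$ be a probability density on one of these groups with $\frac{d^2}{dt^2}\Phi(e^{tK}O)\le\frac n8\|K\|_2^2$ for all $O$ and all $K$ in the Lie algebra. Then every real $1$-Lipschitz function $F$ satisfies
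\begin{equation}\label{BE}
\P(|F-\E F|\ge t)\le2e^{-nt^2/20}.
\end{equation}

\subsection{List of notations}

\begin{center}
\begin{tabular}{ll}
$\|\cdot\|$, $\|\cdot\|_2$ & operator norm and Hilbert--Schmidt norm\\
$R_{ef}=\la e,Rf\ra$ & matrix element; the product is linear on the right\\
$\om$ & ranges over $\{1\}$ if $\beta=1$, over $\{1,\ii\}$ if $\beta=2$\\
$A=A_1$, $M$ & first spectrum and force, section \ref{loops}\\
$J$, $I$, $n$, $P$ & a window, its indices, their number, its spectral projection\\
$C,c$ & positive constants independent of $N$
\end{tabular}
\end{center}
Vectors and matrices are real when $\beta=1$. Sections \ref{loops} and \ref{windows} are written for $X_1$ and apply equally to $X_2$.

\section{Loop equations}\label{loops}

\subsection{Infinitesimal rotations}

Put $Y_p=U_1^\dagger X_pU_1$, so that $S=\Re\Tr V(A,Y_2,\dots,Y_d)$. Let $M$ be the gradient of this expression in its first argument, among self-adjoint matrices. It is a self-adjoint polynomial in $A,Y_2,\dots,Y_d$. Let $M'(H)$ be the derivative of $M$ in its first argument, in the direction $H$. Fix $L\ge1$ such that
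\[
\|A_p\|\le L,\qquad\|M\|\le L,\qquad\|M'(H)\|\le L\|H\|,\qquad\|M'(H)\|_2\le L\|H\|_2
\]
whenever all arguments are self-adjoint of norm at most $\sup\|A_p\|$. For the weight (\ref{IZ}), $M=B$ and $M'=0$.

For $K=-K^\dagger$, let $D_K$ be the derivative along $U_1\mapsto U_1e^{-tK}$. Then $D_K\Om=K\Om$, and $D_KY_p=[K,Y_p]$ for $p\ge2$. Since $S$ is invariant and $M$ is covariant under simultaneous conjugation,
\begin{equation}\label{DK}
D_KS=\Tr M[A,K],\qquad D_KM=[K,M]+M'([A,K]).
\end{equation}
For orthonormal $e,f$ put $K^\om_{ef}=\om\,ef^\dagger-\bar\om\,fe^\dagger$, and write $K^\om_{ik}$ when $e,f$ are basis vectors. For self-adjoint $R$ one has
\begin{equation}\label{elem}
\Re\big(\bar\om\,[K^\om_{ef},R]_{ef}\big)=R_{ff}-R_{ee},\qquad
\frac{\beta N}2D_{K^\om_{ik}}S=\beta N(a_i-a_k)\Re(\bar\om M_{ik}).
\end{equation}

\subsection{Loop equations hold with high probability}

A \emph{vector field} is a finite sum $K=\sum_\alpha k_\alpha K_\alpha$, with constant anti-Hermitian $K_\alpha$ and smooth real functions $k_\alpha$ on $G^d$. Its \emph{loop function} is
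\[
\Theta=\sum_\alpha D_{K_\alpha}k_\alpha+\frac{\beta N}2D_KS .
\]
Invariance of the Haar measure gives, for every smooth $\Psi$,
\begin{equation}\label{ibp}
\E[\Theta\Psi]=-\E[D_K\Psi].
\end{equation}
The next lemma is a continuous form of an argument of Chatterjee \cite{Ch}.

\begin{lemma}\label{conc}
If $|D_K\Theta|\le v$ everywhere, then $\P(|\Theta|\ge t)\le2e^{-t^2/2v}$.
\end{lemma}

\begin{proof}
Let $\phi(s)=\E e^{s\Theta}$. By (\ref{ibp}), $\phi'(s)=-s\,\E[e^{s\Theta}D_K\Theta]$. Hence $|\phi'(s)|\le v|s|\phi(s)$ and $\phi(s)\le e^{vs^2/2}$. Now use Chernoff's bound.
\end{proof}

\section{The integral over a spectral window}\label{windows}

Let $J=(x-\delta,x+\delta)$, $I=\{i:a_i\in J\}$ and $n=|I|$. Let $M_I$ be the $I\times I$ block of $M$, and $P=\sum_{i\in I}u_iu_i^\dagger$.

\subsection{The force is almost scalar}

Given $\delta'>0$, define
\begin{equation}\label{sdef}
\gamma_k=\frac{\mathbf 1_{|a_k-x|>\delta'}}{|a_k-x|},\qquad\Lambda=\frac1N\sum_k\gamma_k,\qquad s=\frac1{N\Lambda}\sum_k\gamma_kM_{kk}.
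\end{equation}

\begin{lemma}\label{scalar}
Let $x$ be regular and not an atom, and let $\ve>0$. There is $\delta'>0$ such that, for each small enough $\delta$ and all large $N$,
\[
\P\big(\|M_I-s\|>\ve\big)\le e^{-cN}.
\]
\end{lemma}

\begin{proof}
By (\ref{reg}), $\int d\mu(x')/|x'-x|=\int_0^\infty\mu((x-r,x+r))\,r^{-2}dr=\infty$. Since $x$ is not an atom, we may fix $\delta'$ so that $\Lambda\ge10L^2/\ve$ for large $N$. Let $\delta\le\delta'$, and let $u$ be a deterministic unit vector supported on $I$. Put $z_k=\gamma_k(Mu)_k$, so that $z$ vanishes on $I$. Consider the vector field
\[
K=zu^\dagger-uz^\dagger=\sum_{k\notin I}\sum_\om\Re(\bar\om z_k)\,K^\om_{e_ku}.
\]
By (\ref{DK}) and (\ref{elem}), its loop function is
\begin{equation}\label{theta}
\Theta=\beta\sum_k\gamma_k(M_{uu}-M_{kk})
+\sum_{k\notin I}\sum_\om\gamma_k\Re\Big(\bar\om\,\big\la e_k,M'([A,K^\om_{e_ku}])\,u\big\ra\Big)
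+\beta N\Re\la u,[M,A]z\ra .
\end{equation}
If $\gamma_k\ne0$ then $\|[A,K^\om_{e_ku}]\|\le2|a_k-x|$, so the second sum is at most $2\beta LN$ in modulus. For the last term we use $|(A-x)z|\le L$, $|(A-x)u|\le\delta$ and $|z|\le L/\delta'$. These give $|\la u,[M,A-x]z\ra|\le2L^2$. Therefore
\begin{equation}\label{key}
\Big|\frac\Theta{\beta N}-\Lambda\,(M_{uu}-s)\Big|\le4L^2 .
\end{equation}

We have $\|K\|\le L/\delta'$. The matrices $M$ and $M'(H)$, for $\|H\|\le2L$, are fixed polynomials in bounded matrices, so their derivatives along $K$ are bounded in operator norm. Hence (\ref{theta}) gives $|D_K\Theta|\le C_1N$, where $C_1$ depends on $\delta'$ but \emph{not on $u$ or $\delta$}. By Lemma \ref{conc}, $|\Theta|\le\beta N$ outside an event of probability $2e^{-N/2C_1}$. In that case (\ref{key}) gives $|M_{uu}-s|\le5L^2/\Lambda\le\ve/2$.

The unit sphere of vectors supported on $I$ has a $\frac14$-net with at most $9^{\beta n}$ points, and $\|M_I-s\|$ is at most twice the maximum of $|M_{uu}-s|$ over the net. The probability in the statement is thus at most $2\cdot9^{\beta n}e^{-N/2C_1}$. Finally $\limsup n/N\le\mu(\bar J)$, which tends to $0$ with $\delta$.
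\end{proof}

Let the group $\mathrm{SO}(n)$ or $\mathrm{SU}(n)$ of the coordinates $I$ act by $U_1\mapsto U_1O^\dagger$. We call its orbits \emph{$I$-orbits}, and write $\E_I$ for the conditional expectation given the orbit. On an orbit, $P$, the $U_p$ with $p\ge2$ and the $u_k$ with $k\notin I$ are constant.

\begin{definition}
An $I$-orbit is \emph{$\ve$-good} if there is a real number $s$ such that, at all its points,
\begin{equation}\label{good}
\frac{N\delta}n\big(\|M_I-s\|+L\delta\big)\le\ve .
\end{equation}
The interval $J$ is an \emph{$\ve$-window} if $\mu(J)>0$, $\mu(\partial J)=0$, and for large $N$ the orbit is $\ve$-good with probability at least $1-e^{-cN}$.
\end{definition}

\begin{proposition}\label{exist}
Let $x$ be regular and $\ve>0$. For all small enough $\delta$ with $\mu(\partial J)=0$, the interval $J$ is an $\ve$-window.
\end{proposition}

\begin{proof}
If $x$ is an atom, take $s=0$ and note that $N\delta/n\le2\delta/\mu(\{x\})$ for large $N$. Otherwise, (\ref{reg}) bounds $\limsup_N N\delta/n$ uniformly in small $\delta$. The action of $O$ replaces $M_I$ by $OM_IO^\dagger$, up to an error of norm at most $L\|O^\dagger AO-A\|\le2L\delta$. So if $\|M_I-s\|\le\ve'$ at one point of an orbit, then $\|M_I-s\|\le\ve'+2L\delta$ on the whole orbit, with the same number $s$. Apply Lemma \ref{scalar} with $\ve'$ small.
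\end{proof}

\subsection{Gaussian integration in a window}

For vectors $\varphi,\psi$ that are constant on the orbit, put
\[
\zeta_i(\varphi)=\sqrt{\beta N}\,\Re\la u_i,\varphi\ra,\qquad\Gamma(\varphi,\psi)=\frac Nn\Re\la\varphi,P\psi\ra .
\]
We write $F=O_{\rm g}(\kappa)$ if $|F|\ge t\kappa$ has conditional probability at most $Ce^{-ct^2}$ for all $t>0$, with absolute constants. Part (b) below is an instance of Stein's method on a compact group; compare \cite{CM} for the Haar measure.

\begin{proposition}\label{gauss}
Consider an $\ve$-good orbit, with $\ve\le1/32$ and $n$ large.
\begin{enumerate}
\item[(a)] If $F$ is $\kappa$-Lipschitz on the orbit, then $F-\E_IF=O_{\rm g}(\kappa/\sqrt n)$. If $F$ changes sign when two of the vectors $u_i$, $i\in I$, are replaced by their opposites, then $\E_IF=0$.
\item[(b)] For $i_1,\dots,i_q\in I$,
\[
\Big|\,\E_I\prod_{r=1}^q\zeta_{i_r}(\varphi_r)-\sum_{\rm pairings}\ \prod_{\{r,r'\}}\delta_{i_ri_{r'}}\Gamma(\varphi_r,\varphi_{r'})\Big|
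\le C_q\Big(\ve+\frac1n\Big)\prod_{r=1}^q\Gamma(\varphi_r,\varphi_r)^{1/2}.
\]
\item[(c)] Let $0\le T\le1$ be constant on the orbit. For $i\in I$ and any $k$,
\[
\la u_i,Tu_k\ra=\delta_{ik}\,\big(1+O(\ve+1/n)\big)\frac{\Tr PT}n+O_{\rm g}(n^{-1/2}).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $K$ be constant and supported on $I\times I$. Then so is $[A,K]$, and $\|[A,K]\|_2\le2\delta\|K\|_2$. By (\ref{DK}),
\[
D_K^2S=\Tr\big([K,M_I-s]\,[A,K]\big)+\Tr\big(M'([A,K])\,[A,K]\big).
\]
With (\ref{good}) this gives $\frac{\beta N}2|D^2_KS|\le4\ve n\|K\|_2^2$, so (\ref{BE}) applies. Changing the signs of two eigenvectors preserves the orbit and the matrix $X_1$, hence the conditional law.

(b) We may normalize $\Gamma(\varphi_r,\varphi_r)=1$. Let $y^r$ be the restriction of $U_1^\dagger\varphi_r$ to $I$. Then $|y^r|^2=n/N$ and $D_Ky^r=Ky^r$. By (a), $\sqrt N\,y^r_k=O_{\rm g}(1)$ for each $k\in I$. Write $\zeta_r=\zeta_{i_r}(\varphi_r)$, $i=i_1$ and $I^\circ=I\setminus\{i_1,\dots,i_q\}$. Apply (\ref{ibp}) on the orbit with
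\[
K=\sqrt{\beta N}\sum_{k\in I^\circ}\sum_\om\Re(\om y^1_k)\,K^\om_{ik},\qquad\Psi=\zeta_2\cdots\zeta_q .
\]
Along $K^\om_{ik}$, the derivative of $y^r_i$ is $\om y_k^r$ and that of $y^r_k$ is $-\bar\om y^r_i$. Using (\ref{elem}), we find
\begin{align*}
\frac\Theta{\beta n}&=-\frac{|I^\circ|}n\,\zeta_1+\sqrt{\beta N}\,\frac Nn\,\Re\sum_{k\in I^\circ}[A,M]_{ik}\,y^1_k,\\
\frac{D_K\zeta_r}{\beta n}&=\delta_{ii_r}\,\frac Nn\,\Re\sum_{k\in I^\circ}\bar y^1_k\,y^r_k .
\end{align*}
The last expression is $\delta_{ii_r}\Gamma(\varphi_1,\varphi_r)$ up to at most $q$ omitted terms, each $O(1/n)$ in every $L^p$.

To bound the term containing $[A,M]$, let $F=\frac Nn\big([A_I-x,M_I-s]\,y^1\big)_i$, where $A_I$ is the block of $A$. By (\ref{DK}) and (\ref{good}), $F$ is Lipschitz with constant $C\ve|y^1|$. It changes sign when $u_i$ and one other eigenvector do. So (a) gives $\sqrt NF=O_{\rm g}(\ve)$. The terms of $F$ with $k\notin I^\circ$ are bounded by $2\ve|y_k^1|$, and obey the same estimate. By H\"older's inequality,
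\[
\E_I[\zeta_1\cdots\zeta_q]=\sum_{r=2}^q\delta_{i_1i_r}\,\Gamma(\varphi_1,\varphi_r)\ \E_I\prod_{r'\ne1,r}\zeta_{r'}+O(\ve+1/n).
\]
This is Wick's recursion, and (b) follows by induction on $q$.

(c) The function $\la u_i,Tu_k\ra$ is $2$-Lipschitz. For $k\ne i$ its mean vanishes, by changing the signs of $u_i$ and of a third eigenvector. For $k=i$, write $PTP=\sum_\alpha\varphi_\alpha\varphi_\alpha^\dagger$ with $P\varphi_\alpha=\varphi_\alpha$. Applying (b) with $q=2$ to the vectors $\om\varphi_\alpha$ gives $\E_I|\la u_i,\varphi_\alpha\ra|^2=(1+O(\ve+1/n))|\varphi_\alpha|^2/n$. Sum over $\alpha$.
\end{proof}

\section{The Wick theorem}\label{wick}

We now prove Theorem \ref{main}. The quantities below are bounded by powers of $N$, so the orbits that are not good contribute $o(1)$ to all moments.

\subsection{Delocalization}

Let $J$ be a $\frac1{32}$-window around the given point, and $i\in I$. The function $\Om_{ij}$ is $1$-Lipschitz on each orbit. It changes sign when $u_i$ and another eigenvector do. By Proposition \ref{gauss}(a), and since $n\ge cN$,
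\[
\P\big(\sqrt N|\Om_{ij}|\ge t\big)\le Ce^{-ct^2}+e^{-cN}.
\]
Only $t\le\sqrt N$ matters, so the last term may be absorbed. The same argument applies to $\la u_i,q(X_1,\dots,X_d)u_k\ra=q(A,Y_2,\dots,Y_d)_{ik}$, which is bounded, has a bounded Lipschitz constant, and is odd in $u_i$ for $k\ne i$. This proves (i).

\subsection{The overlap density}

Let $J'$ be an $\ve$-window for $X_2$, with index set $I'$, $n'=|I'|$ and spectral projection $Q$. Let $T$ be any spectral projection of $X_1$. Proposition \ref{gauss}(c), applied to $X_2$, gives for $j\in I'$ and any $l$
\begin{equation}\label{gram}
\la v_j,Tv_l\ra=\delta_{jl}\,(1+O(\ve))\,\frac{\Tr TQ}{n'}+o(1).
\end{equation}
The constant in $O(\ve)$ is absolute, and the last term tends to zero in every $L^p$, uniformly in $j,l$.

Take for $T$ the projection on an interval $E$. Sum (\ref{gram}) over the $j=l$ with $b_j$ in an interval $E'\subset J'$, and let $N\to\infty$. If the endpoints of $E,E'$ are not atoms, we obtain almost surely
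\begin{equation}\label{ratio}
\lambda(E\times E')=(1+O(\ve))\,\lambda(E\times J')\,\frac{\nu(E')}{\nu(J')} .
\end{equation}
Using a countable family of such intervals, (\ref{ratio}) becomes a two-sided inequality between measures on $\R\times J'$. The same holds with the two matrices exchanged. So if $J$ is an $\ve$-window for $X_1$, then almost surely
\begin{equation}\label{sandwich}
(1-C\ve)\,w(J,J')\,\mu\otimes\nu\ \le\ \lambda\ \le\ (1+C\ve)\,w(J,J')\,\mu\otimes\nu\qquad\text{on }J\times J',
\end{equation}
where $w(J,J')=\lambda(J\times J')/\mu(J)\nu(J')$.

For each $\ve=1/k$, countably many $\ve$-windows cover the regular points of $\mu$, and likewise for $\nu$. Almost surely (\ref{sandwich}) holds for all pairs of these windows. It follows that the averages of $\lambda$ over rectangles shrinking to a regular pair $(x,y)$ have a limit $w(x,y)$. It also follows that $w$ is continuous on the regular pairs and is the density of $\lambda$ there. The regular pairs carry all of $\lambda$, whose marginals are $\mu$ and $\nu$.

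For positivity it suffices, by (\ref{sandwich}), to show that $\lambda(J\times J')>0$. Let $\Pi=U_1^\dagger PU_1$, which is the constant diagonal projection on $I$, and $R=U_1^\dagger QU_1$. Take
\[
K=[\Pi,R]=\sum_{i\in I,\,k\notin I}\sum_\om\Re(\bar\om R_{ik})K^\om_{ik}.
\]
By (\ref{elem}), $\Theta=\beta(nn'-N\Tr\Pi R)+\frac{\beta N}2\Tr K[M,A]$. Here $|D_K\Theta|\le CN^2$, so $\Theta/N^2\to0$ in probability by Lemma \ref{conc}. Moreover $\Tr\Pi R=N\lambda_N(J\times J')$ and $\|K\|_2^2\le2\Tr\Pi R$. In the limit,
\[
\mu(J)\nu(J')\le\lambda(J\times J')+C\sqrt{\lambda(J\times J')} .
\]
This proves (ii).

\subsection{The moments}

Choose disjoint $\ve$-windows around the distinct values of the $x_r$, and around the distinct values of the $y_s$. The real and imaginary parts of $\sqrt{\beta N}\,\Om_{ij}$ are the variables $\zeta_i(\bar\om v_j)$. Let $J,J'$ be two of the windows, and $j\in I'$. By (\ref{gram}) with $T=P$,
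\begin{equation}\label{gram2}
\Gamma(\bar\om v_j,\bar\om'v_l)=\delta_{jl}\,\delta_{\om\om'}\,(1+O(\ve))\,w_N(J,J')+o(1),\qquad
w_N(J,J')=\frac{N\Tr PQ}{nn'} ,
\end{equation}
in every $L^p$.

We need a bound that is uniform in $\ve$. Fix a $\frac1{32}$-window $J'_0$ around the centre of $J'$, and take $J'\subset J'_0$. Since $w_N(J,J_0')\le1/\nu_N(J'_0)$, equation (\ref{gram2}) for $J'_0$ shows that $\limsup_N\|\Gamma(v_j,v_j)\|_{L^p}\le C$ for $j\in I'$, with $C$ independent of $\ve$. The same bound holds for $w_N(J,J')$, which is an average of these quantities. By Proposition \ref{gauss}(a), the $\zeta$'s are then bounded in every $L^p$ as well.

Now take a monomial in the $\zeta_{i_r}(\bar\om v_{j_s})$, and apply Proposition \ref{gauss}(b) to one row window after another. This is legitimate because the rows in the other windows, and all the $\Gamma$'s, are constant on the orbit being integrated. By H\"older's inequality, the expectation of the monomial equals the expectation of its Wick sum with covariances $\Gamma$, up to $O(\ve)+o(1)$.

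In this Wick sum, insert (\ref{gram2}) and let $N\to\infty$. The $w_N(J,J')$ are bounded and converge jointly in law to the $w(J,J')$. By (\ref{sandwich}), the latter equal $(1+O(\ve))w(x_r,y_s)$. Letting $\ve\to0$ gives the moments stated in (iii). By (\ref{ratio}) each $w(x_r,y_s)$ is bounded by a deterministic constant, so these moments determine the limit law. This completes the proof of Theorem \ref{main}. \qed

\section{The covariance of the Itzykson--Zuber integral}\label{cov}

From now on the weight is (\ref{IZ}), so that $M=B$. The two spectra play symmetric roles, and we assume that $\mu$ has no atoms.

\subsection{The limit is deterministic}

Fix a continuous even function $\chi:\R\to[0,1]$, equal to $0$ on $[-\frac12,\frac12]$ and to $1$ outside $[-1,1]$. Put $\chi_\eta(t)=\chi(t/\eta)$.

\begin{theorem}\label{det}
The measure $\lambda_N$ converges in probability to a deterministic limit, which depends only on $\mu,\nu$ and not on $\beta$. It is characterized by the functions $r_k(x)=\int y^kw(x,y)\,d\nu(y)$. They satisfy $r_0=1$ and, for continuous $f$,
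\begin{equation}\label{dunkl}
\int fr_{k+1}\,d\mu=\int fmr_k\,d\mu+\lim_{\eta\to0}\iint f(x)\,\chi_\eta(x-x')\,\frac{r_k(x)-r_k(x')}{x-x'}\,d\mu(x)\,d\mu(x').
\end{equation}
\end{theorem}

Equation (\ref{dunkl}) is the large $N$ form of the Dunkl equation of \cite{BerE}. For $\beta=2$, convergence of the expectation of $\lambda_N$ is contained in \cite{BGH}.

\begin{proof}
We first control the part of $B$ near the diagonal. Let $B^\eta$ have entries $(1-\chi_\eta(a_i-a_l))B_{il}$, and let $\ve>0$. By Lemmas \ref{scalar} and \ref{mlem}, each regular $x$ has a neighbourhood $J_x$ and a deterministic number $s_x$, the limit of (\ref{sdef}), such that $\|B_I-s_x\|\le\ve$ with probability tending to one. Applying Lemma \ref{mlem} to subintervals gives $|m-s_x|\le\ve$ almost everywhere on $J_x$.

Cover a compact set of regular points, of measure at least $1-\ve^2$, by finitely many $J_x$. For a small $\eta_0$, every point $a$ of that set has its $\eta_0$-neighbourhood inside one of them. For any $a$ with this property let $m_\ve(a)=s_x$, for the first such $J_x$; put $m_\ve=0$ elsewhere. Then $m_\ve$ is a step function and $\|m_\ve-m\|_{L^2(\mu)}\le C\ve$. For $\eta\le\eta_0$, the rows of $B^\eta-m_\ve(A)$ have norm at most $\ve$ with probability tending to one, except for a fraction $\ve^2+o(1)$ whose norm is at most $2L$. Hence
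\begin{equation}\label{near}
\limsup_N\ \frac1N\,\E\|B^\eta-m_\ve(A)\|_2^2\le C\ve^2 .
\end{equation}

We prove by induction that $\tr f(A)B^k\to\int fr_k\,d\mu$ in $L^2$ for all continuous $f$, with some deterministic $|r_k|\le L^k$. Such convergence extends to piecewise continuous $f$. Assume it for $k$, and put $R=B^k$ and $\phi_{il}=f(a_i)\chi_\eta(a_i-a_l)/(a_i-a_l)$. The vector field $K=\sum_{i\ne l}\sum_\om\phi_{il}\Re(\bar\om R_{il})K^\om_{il}$ has loop function
\[
\Theta=\beta\sum_{i\ne l}\phi_{il}\Big(R_{ll}-R_{ii}+N(a_i-a_l)\Re(B_{il}R_{li})\Big).
\]
For fixed $\eta$ we have $\|K\|_2\le C\sqrt N$ and $|D_K\Theta|\le CN^{3/2}\|K\|_2$. So $\Theta/N^2\to0$ in $L^2$, by Lemma \ref{conc}. This says that
\[
\tr f(A)B^{k+1}=\Re\tr f(A)B^\eta B^k+\frac1{N^2}\sum_{i\ne l}\phi_{il}\,(R_{ii}-R_{ll})+o(1).
\]
By the induction hypothesis, the second term converges to the double integral in (\ref{dunkl}). By (\ref{near}), the first is asymptotically within $C\ve$ of $\int fmr_k\,d\mu$ in $L^2$. This holds for all $\eta\le\eta_0(\ve)$, and $\ve$ is arbitrary. Therefore the limit in $\eta$ exists, and $\tr f(A)B^{k+1}$ converges in $L^2$ to the right side of (\ref{dunkl}). This limit is bounded by $L^{k+1}\int|f|\,d\mu$, which defines $r_{k+1}$. Since $\tr f(A)B^k=\int f(x)y^k\,d\lambda_N$, the theorem follows.
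\end{proof}

\subsection{A closed formula}

Write $Hf(x)=\mathrm{p.v.}\!\int f(s)\,ds/(x-s)$.

\begin{theorem}\label{formula}
Suppose that $\mu$ has a bounded density $\rho$, positive almost everywhere on $[\alpha_-,\alpha_+]$ and zero outside. Put $h=m+H\rho$ and
\[
\vartheta(s,y)=\arg\big(y-h(s)+\ii\pi\rho(s)\big)\in(0,\pi).
\]
For every regular point $y$ of $\nu$ and almost every $x\in[\alpha_-,\alpha_+]$,
\begin{equation}\label{closed}
w(x,y)=\frac{1}{(\alpha_+-x)\,\big|y-h(x)+\ii\pi\rho(x)\big|}\ \exp\Big(\frac1\pi\,\mathrm{p.v.}\!\!\int_{\alpha_-}^{\alpha_+}\frac{\vartheta(s,y)}{s-x}\,ds\Big).
\end{equation}
\end{theorem}

The function $h(x)-x$ is the initial velocity of Matytsin's flow \cite{Mat,Gu}, so the data in (\ref{closed}) are those that already determine the free energy. Riemann--Hilbert formulae of this type were derived heuristically for the Kazakov--Migdal model in \cite{Mig,DMS}.

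\begin{proof}
For a bounded function $g$ let $r_g(x)=\int g(y')w(x,y')\,d\nu(y')$. Truncated Hilbert transforms converge in $L^2$. Hence (\ref{dunkl}) says that, for polynomial $g$,
\[
r_{y'g}=h\,r_g-H(\rho\,r_g)\qquad\mu\text{-almost everywhere}.
\]
The map $g\mapsto r_g$ is a contraction from $L^2(\nu)$ to $L^2(\mu)$, so this identity extends to bounded Borel $g$. Take $g=\mathbf 1_{J'}/\nu(J')$ with $J'$ shrinking to $y$. By (\ref{ratio}) the functions $r_g$ stay bounded, and by continuity of $w$ they converge almost everywhere to $w=w(\cdot,y)$. We obtain
\[
(y-h)\,w+H(\rho w)=0\quad\mu\text{-a.e.},\qquad\int\rho w\,dx=1 .
\]

Let $W(z)=\int\rho(s)w(s)\,ds/(z-s)$. Then $-W$ maps the upper half plane to itself, and almost everywhere on the support
\[
-W(x+\ii0)=\big(y-h(x)+\ii\pi\rho(x)\big)\,w(x).
\]
The function $\log[(z-\alpha_+)W(z)]$ is holomorphic in the upper half plane and vanishes at infinity. Its imaginary part is bounded, with boundary values $\vartheta$ on $[\alpha_-,\alpha_+]$ and $0$ elsewhere. It therefore equals $\frac1\pi\int_{\alpha_-}^{\alpha_+}\vartheta(s,y)\,ds/(s-z)$. Taking real parts on the boundary gives (\ref{closed}).
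\end{proof}

\subsection{Example}

Let $\mu$ be the standard semicircle law and $\nu$ its dilation by $\theta=\kappa/(1-\kappa^2)$, where $0<\kappa<1$. These are the spectra of the Gaussian two-matrix model with correlation $\kappa$, and $m(x)=\theta\kappa x$. With $G_\mu(z)=\int d\mu(s)/(z-s)$, the function $W$ above is $(1+\theta\kappa)/\big((1+\theta\kappa)z-G_\mu(z)-y\big)$. This gives
\[
w(x,\theta y)=\frac{1-\kappa^2}{(1-\kappa^2)^2-\kappa(1+\kappa^2)xy+\kappa^2(x^2+y^2)} .
\]
This is the known kernel of two correlated semicircular variables, which checks our signs and normalizations.

\section{Correlation functions over $\mathrm O(N)$ and $\mathrm U(N)$:\\ the final expression}\label{final}

Fix $R$ rows and $R$ columns, and relabel them $1,\dots,R$. For permutations $\sigma,\tau\in\mathfrak S_R$ define
\begin{equation}\label{Fdef}
F(\sigma,\tau)=\E\prod_{r=1}^R\Om_{r\sigma(r)}\bar\Om_{r\tau(r)} .
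\end{equation}
This is the microscopic counterpart of the basis of correlation functions used in \cite{EPF,PEDZ}. The bipartite graph with edges $(r,\sigma(r))$ and $(r,\tau(r))$ is a union of cycles, as many as the number $c(\sigma,\tau)$ of cycles of $\sigma^{-1}\tau$. For $\beta=1$ the moment depends only on this graph. Every bipartite graph of degree two arises in this way.

\subsection{An exact linear system}

For $\beta=1$, let $F'_{rk}$ be the moment obtained from (\ref{Fdef}) by giving row $r$ the columns $\tau(r),\tau(k)$ and row $k$ the columns $\sigma(r),\sigma(k)$. For $\beta=2$ put $F'_{rk}=0$. Let $(rk)$ denote the transposition.

\begin{proposition}\label{exact}
For every $N\ge R$, if $a_1,\dots,a_R$ are distinct,
\begin{equation}\label{system}
(b_{\sigma(r)}-b_{\tau(r)})\,F(\sigma,\tau)=\frac1N\sum_{\substack{k=1\\k\ne r}}^R
\frac{F(\sigma(rk),\tau)-F(\sigma,\tau(rk))+F'_{rk}-F'_{kr}}{a_r-a_k}.
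\end{equation}
\end{proposition}

The other $N-R$ eigenvalues of each matrix do not appear in the coefficients.

\begin{proof}
By continuity we may assume that all the $a_i$ are distinct. Let $T^r$ be the matrix with entries $T^r_{ik}=\Om_{i\sigma(r)}\bar\Om_{k\tau(r)}$, and let $\Phi=\prod_{k\le R,\,k\ne r}T^k_{kk}$. Then $F(\sigma,\tau)=\E[T^r_{rr}\Phi]$, and
\[
(b_{\sigma(r)}-b_{\tau(r)})\,T^r_{rr}=[B,T^r]_{rr}=\sum_{\substack{k\le N\\k\ne r}}\sum_\om\Re(\bar\om B_{rk})\,\Tr(K^\om_{rk}T^r).
\]
For constant $K$ we have $D_K\Tr(KT^r)=\Tr K[K,T^r]=0$. Hence (\ref{elem}) and (\ref{ibp}) give, with $K=K^\om_{rk}$,
\[
\beta N(a_r-a_k)\,\E\big[\Re(\bar\om B_{rk})\Tr(KT^r)\,\Phi\big]=-\E\big[\Tr(KT^r)\,D_K\Phi\big].
\]
The right side vanishes for $k>R$. For $k\le R$ only the factor $T^k_{kk}$ is differentiated, and
\[
-\sum_\om\Tr(K^\om_{rk}T^r)\,D_{K^\om_{rk}}T^k_{kk}=\sum_\om\big(\om T^r_{kr}-\bar\om T^r_{rk}\big)\big(\bar\om T^k_{rk}+\om T^k_{kr}\big).
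\]
This equals $\beta(T^r_{kr}T^k_{rk}-T^r_{rk}T^k_{kr})$, plus $T^r_{kr}T^k_{kr}-T^r_{rk}T^k_{rk}$ when $\beta=1$. These are the four terms of (\ref{system}).
\end{proof}

\subsection{The leading term}

\begin{theorem}\label{cycles}
Assume (\ref{hyp}), with $\mu$ or $\nu$ free of atoms. Suppose that the eigenvalues attached to the chosen rows converge to distinct regular points $x_r$, and those attached to the columns converge to distinct regular points $y_s$. Then, for both groups,
\[
N^{2R-c(\sigma,\tau)}F(\sigma,\tau)\ \longrightarrow\ \mathcal C(\sigma,\tau).
\]
The limit is a product over the cycles of the graph. It is determined by $\mathcal C(\sigma,\sigma)=\prod_rw(x_r,y_{\sigma(r)})$ and, whenever $\sigma(r)\ne\tau(r)$, by
\begin{equation}\label{rec}
\mathcal C(\sigma,\tau)=\frac1{y_{\sigma(r)}-y_{\tau(r)}}\sum_k\frac{\mathcal C(\sigma(rk),\tau)-\mathcal C(\sigma,\tau(rk))}{x_r-x_k},
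\end{equation}
where $k$ runs over the rows other than $r$ in the cycle of $r$.
\end{theorem}

\begin{proof}
Let $\mathcal C_N=N^{2R-c}F$. By Theorems \ref{main} and \ref{det}, $\mathcal C_N(\sigma,\sigma)$ has the stated limit. We count cycles on the right side of (\ref{system}).

If $r$ and $k$ lie in different cycles, every term joins the two cycles. If they lie in the same cycle, deleting these two rows leaves a path from $\tau(r)$ to $\sigma(k)$ and a path from $\tau(k)$ to $\sigma(r)$. The first two terms close each path separately, which adds one cycle. The terms $F'$ connect the two paths, which leaves the number of cycles unchanged. In terms of $\mathcal C_N$, the splitting terms thus have coefficients of order $1$, the terms that preserve the number of cycles have order $N^{-1}$, and the joining terms have order $N^{-2}$.

For each pair $\sigma\ne\tau$ choose one $r$ with $\sigma(r)\ne\tau(r)$. We obtain a square linear system for the $\mathcal C_N(\sigma,\tau)$ with $\sigma\neq\tau$, whose source is linear in the $\mathcal C_N(\sigma,\sigma)$. Its matrix converges to a matrix that is triangular with respect to the number of cycles, with non-zero diagonal entries $y_{\sigma(r)}-y_{\tau(r)}$. So the system is invertible for large $N$, and its solution converges to the solution of (\ref{rec}). That recursion acts on one cycle at a time, and the factorization follows by induction.
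\end{proof}

The case $R=2$ is (\ref{four}). The proof also shows that, for large finite $N$, every $F(\sigma,\tau)$ is a combination of the $R!$ moments $\E\prod_r|\Om_{r\sigma(r)}|^2$, with coefficients rational in $N$ and in the $2R$ chosen eigenvalues. The recursion (\ref{rec}) is the microscopic analogue of the one found by Eynard and Orantin \cite{EO} for mixed traces in the formal two-matrix model.

\section{Concluding remarks}\label{remarks}

\noindent\textbf{The role of regularity.} Some condition such as (\ref{reg}) is necessary. Take $A_1=\mathrm{diag}(\theta,0,\dots,0)$ and $A_2=\mathrm{diag}(1,0,\dots,0)$ in (\ref{IZ}), with $\theta>1$. Then $|\Om_{11}|^2$ has a tilted beta law and converges to $1-1/\theta$. This is the condensation known for integrals of rank one \cite{GMa}. Theorem \ref{main}(i) shows that it cannot occur in a row attached to a regular point, whatever the action and the other spectra.

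\medskip\noindent\textbf{The universal matrix.} For $\beta=2$, equation (\ref{system}) says that the $R!\times R!$ matrix $F$ commutes with the Gaudin Hamiltonians
\[
\mathcal H_r=\mathrm{diag}_\sigma\big(b_{\sigma(r)}\big)-\frac1N\sum_{k\ne r}\frac{(rk)}{a_r-a_k},
\]
where the transpositions act on $\sigma$ from the right. The authors of \cite{PEDZ} asked which integrable structure lies behind their commuting matrices $\mathcal M(\xi,\eta)$. Up to a factor independent of $\sigma,\tau$, the entries of $\mathcal M$ are
\[
\prod_{r:\,\sigma(r)=\tau(r)}\big(1+(x_r-\xi)(y_{\sigma(r)}-\eta)\big).
\]
They satisfy (\ref{system}) with $F'=0$ and with $(a,b,N)$ replaced by $(x,y,-1)$. Indeed only $k=\sigma^{-1}\tau(r)$ and $k=\tau^{-1}\sigma(r)$ contribute to the sum, and together they give $y_{\tau(r)}-y_{\sigma(r)}$ times the entry. A generic combination of the $\mathcal H_r$ has simple spectrum, as one sees for widely spaced $y_s$. This explains the commutation of the matrices $\mathcal M(\xi,\eta)$.

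\medskip\noindent\textbf{Other comments.} Conditionally on its eigenvalues, every invariant multi-matrix model with a polynomial potential has the law (\ref{gibbs}). Theorem \ref{main} therefore describes its eigenvector overlaps along any sequence of spectra satisfying (\ref{hyp}).

Several questions are left open. We obtain no rate of convergence. We do not prove that $w$ is deterministic for a general action, nor for (\ref{IZ}) when both spectra have atoms. For moments whose indices occur more than twice, or whose limit points coincide, we find only the term of order $N^{-R}$. Finally, square root edges are not regular points and are not covered.

\end{document}
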